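\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The variation of the one-dimensional centered Hardy-Littlewood maximal function without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_w$ be the centered Hardy-Littlewood maximal operator of the measure $w\,dx$ on the line. We prove that $\Var(M_wf)\le C\Var(f)$ for every $w\in A_\infty$, and that this fails for general weights. We also determine the best constant $C_n$ that is valid for all weights and all functions with at most $n$ peaks. It satisfies $C_2=1<C_3<1.005$ and $C_n=\frac14\log n+O(1)$.
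\end{abstract}

\maketitle

\section{Introduction}
Averages over balls, and the maximal operators built from them, can be formed with respect to any measure. In this paper a \emph{weight} is a function $w\in L^1_{\rm loc}(\R)$ that is positive almost everywhere and has infinite integral on every half-line. We write $d\mu=w\,dx$ and
\[
M_wf(x):=\sup_{r>0}\frac{1}{\mu([x-r,x+r])}\int_{x-r}^{x+r}|f|\,d\mu .
\]
For $w=1$ this is the classical centered operator $M$. We denote the uncentered versions by $\widetilde M_w$ and $\widetilde M$, Lebesgue measure by $|\cdot|$, and the pointwise variation on $\R$ by $\Var$.

Kinnunen \cite{Kin} showed that $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Haj\l asz and Onninen \cite{HO} asked for a gradient bound at $p=1$. On the line, Tanaka \cite{Tan} obtained it for $\widetilde M$, and Aldaz and P\'erez L\'azaro \cite{AP} proved the sharp inequality $\Var(\widetilde Mf)\le\Var(f)$. The centered operator is harder, since $Mf$ can have local maxima far from those of $f$. Kurka \cite{Kur} proved that
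\begin{equation}\label{kurka}
\Var(Mf)\le C\Var(f)
\end{equation}
with $C=240004$. Gonz\'alez-Riquelme \cite{GR} used this bound to prove that $f\mapsto (Mf)'$ is continuous from $W^{1,1}(\R)$ to $L^1(\R)$. The endpoint bound for centered balls has recently been obtained in the plane \cite{OAI} and in all dimensions \cite{Long}.

It is conjectured that \eqref{kurka} holds with $C=1$; see \cite{BCHP,Kur,CW}. Bilz and Weigt \cite{BW} proved this for characteristic functions, and more generally when $f(x)\in\{0,Mf(x)\}$ almost everywhere. Carneiro and Weigt \cite{CW} extended the case of characteristic functions to all symmetric decreasing kernels. Ramos \cite{Ram} obtained the constant $1$ for nontangential operators of aperture at least $1/3$.

All the operators above commute with translations. For the uncentered operator on the line this is immaterial: the change of variable $x\mapsto\int_0^xw$ turns $\widetilde M_w$ into $\widetilde M$, so $\widetilde M_w$ never increases the variation. That change of variable does not preserve centers, and it says nothing about $M_w$. Kinnunen's argument is not available for $M_w$ either, and maximal functions on general measure spaces can be quite irregular \cite{Buc}. Our first result is that \eqref{kurka} needs neither translation invariance nor any smoothness of the measure. Recall from \cite{CF} that $w\in A_\infty$ if there are $A\ge1$ and $0<\gamma\le1$ such that
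\begin{equation}\label{ainfty}
\frac{\mu(E)}{\mu(Q)}\le A\left(\frac{|E|}{|Q|}\right)^{\gamma}
\end{equation}
for every bounded interval $Q$ and every measurable $E\subset Q$.

\begin{theorem}\label{main}
If $w\in A_\infty$, there is $C=C(A,\gamma)$ such that
\[
\Var(M_wf)\le C\Var(f)
\]
for every $f:\R\to\R$ of bounded variation.
\end{theorem}

Our second result says exactly how much of the conjecture is true for all weights at once. A function $g$ \emph{has at most $n$ peaks} if there are no points $x_0<y_1<x_1<\dots<y_n<x_n$ with $g(y_i)<\min\{g(x_{i-1}),g(x_i)\}$ for every $i$. Let
\begin{equation}\label{defCn}
C_n:=\sup_{\ell_1,\dots,\ell_{2n-1}>0}\
\left(\sum_{k=1}^{2n-1}\frac1{\ell_k}\right)^{-1}\sum_{1\le i\le j\le n}\frac{1}{\ell_{2i-1}+\ell_{2i}+\dots+\ell_{2j-1}} .
\end{equation}

\begin{theorem}\label{sharp}
For every weight $w$ and every $f$ of bounded variation such that $|f|$ has at most $n$ peaks,
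\[
\Var(M_wf)\le C_n\Var(f),
\]
and no smaller constant has this property. Moreover,
\[
C_1=C_2=1,\qquad 1<C_3<1.005,\qquad C_{10}<1.16,\qquad \tfrac14\log n\le C_n\le\tfrac14\log n+\tfrac98 .
\]
\end{theorem}

\begin{corollary}\label{fails}
There is a weight $w$ for which $\Var(M_wf)\le C\Var(f)$ holds with no finite $C$.
\end{corollary}

For the classical operator, Theorem \ref{sharp} proves the conjecture for all functions with two peaks, and proves it up to half a percent for all functions with three. We do not prove the full conjecture. Theorem \ref{sharp} shows that, from three peaks on, any proof of it must use the relation between Lebesgue measure and the position of the centers. We also do not know whether Theorem \ref{main} holds for all doubling measures. Table \ref{table} summarizes the situation.

Our method is to let $f$ evolve by the total variation flow of $\mu$, which lowers each local maximum and raises each local minimum until nothing is left. The explicit form of this flow on step functions, and its description by a taut string, are well known; see \cite{BF,DK}. We use it as a clock. To each component of each superlevel set of $M_wf$ we attach a number $\delta$, its excess. The components with a given excess $\delta$ are pairwise disjoint, even though they lie at different levels, and they inject into the pairs of peaks that the flow has not destroyed by time $\delta$. The injection alone gives the upper bound in Theorem \ref{sharp}. The disjointness, combined with \eqref{ainfty}, removes the logarithm and gives Theorem \ref{main}. We do not use \eqref{kurka}.

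\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\centering
\caption{Variation bounds on the line}\label{table}
\begin{tabular}{|c|c|c|}
\hline
 & Uncentered & Centered\\ \hline
$w=1$ & constant $1$ \cite{AP} & bounded \cite{Kur}; constant $1$ is open\\ \hline
$w\in A_\infty$ & constant $1$ & bounded (Theorem \ref{main})\\ \hline
all weights, at most $n$ peaks & constant $1$ & best constant $C_n$ (Theorem \ref{sharp})\\ \hline
all weights & constant $1$ & unbounded in general (Corollary \ref{fails})\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}
A \emph{step function} is a right-continuous, piecewise constant function with finitely many jumps. We will use that $\Var$ is lower semicontinuous under pointwise convergence.

\begin{lemma}\label{approx}
It suffices to prove the inequalities of Theorems \ref{main} and \ref{sharp} for nonnegative step functions. In Theorem \ref{main} we may also assume compact support.
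\end{lemma}
\begin{proof}
Given $\varepsilon>0$, remove finitely many points from $\R$ so that $|f|$ oscillates by at most $\varepsilon$ on each remaining interval. On each of these intervals replace $|f|$ by one of its values there. The resulting step function $g$ has no more peaks than $|f|$, and satisfies $\Var(g)\le\Var(f)$ and $|M_wg-M_wf|\le\varepsilon$. This gives the first claim.

Subtracting $\min g$ from $g$ changes $M_wg$ by a constant, so we may assume $\min g=0$. Then $g_R=g\chi_{[-R,R)}$ satisfies $\Var(g_R)\le3\Var(g)$, and $M_wg_R$ increases to $M_wg$ as $R\to\infty$.
\end{proof}

\begin{lemma}\label{doubling}
Assume \eqref{ainfty}. If $I\subset Q$ are intervals with $|I|\ge|Q|/8$, then $\mu(Q)\le C(A,\gamma)\mu(I)$.
\end{lemma}
\begin{proof}
Trimming an interval by a proportion at most $(2A)^{-1/\gamma}$ of its length removes at most half of its measure. A bounded number of such steps leads from $Q$ to $I$.
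\end{proof}

We now prove the numerical assertions of Theorem \ref{sharp}. For positive $\ell_1,\dots,\ell_{2n-1}$ we write $L_{ij}=\sum_{k=2i-1}^{2j-1}\ell_k$.

\begin{lemma}\label{hilbert}
For every integer $K\ge1$,
\begin{equation}\label{hilb}
\sum_{0\le j-i<K}\frac1{L_{ij}}\le\left(\frac14\log K+\frac98\right)\sum_{k}\frac1{\ell_k}.
\end{equation}
The sequence $C_n$ is nondecreasing and satisfies the bounds listed in Theorem \ref{sharp}.
\end{lemma}
\begin{proof}
For any $\sigma_1,\dots,\sigma_{2n-1}>0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
\frac1{L_{ij}}\le\frac{1}{(\sigma_{2i-1}+\dots+\sigma_{2j-1})^2}\sum_{k=2i-1}^{2j-1}\frac{\sigma_k^2}{\ell_k},
\end{equation}
with equality when $\ell=\sigma$. Among the pairs with $j-i=d$, a given odd index $k$ occurs at most $\min\{d+1,n-d\}$ times, and a given even one at most $\min\{d,n-d\}$ times.

Take $\sigma_k=1$ and sum \eqref{cs} over $j-i<K$. The coefficient of $1/\ell_k$ is at most
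\[
\sum_{d=0}^{K-1}\frac{d+1}{(2d+1)^2}=\frac12\sum_{d=0}^{K-1}\frac1{2d+1}+\frac12\sum_{d=0}^{K-1}\frac1{(2d+1)^2}\le\frac12+\frac14\log K+\frac{\pi^2}{16}.
\]
This proves \eqref{hilb} and the general upper bound for $C_n$. The choice $\ell_k=1$ in \eqref{defCn} gives
\[
C_n\ge\frac1{2n}\sum_{d=0}^{n-1}\frac{n-d}{2d+1}\ge\frac12\sum_{d=0}^{n-1}\frac1{2d+1}-\frac14\ge\frac14\log n .
\]

Letting the last two variables in \eqref{defCn} tend to infinity shows that $C_n\ge C_{n-1}$. Clearly $C_1=1$, and $C_2\le1$ because $L_{12}>\ell_2$.

For $n=3$ take $\sigma=(0.07,1,0.052,1,0.07)$. After summing \eqref{cs} over all pairs, the coefficients of $1/\ell_1$, $1/\ell_2$, $1/\ell_3$ are $1.0049\ldots$, $1.0024\ldots$, $1.0048\ldots$, and the other two follow by symmetry. Hence $C_3<1.005$, and the choice $\ell=\sigma$ shows that $C_3>1$.

For $n=10$ take $\sigma_k=0.3$ for odd $k$ and $\sigma_k=1$ for even $k$. The coefficients are at most
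\[
1+0.09\sum_{d=1}^{9}\frac{\min\{d+1,10-d\}}{(1.3d+0.3)^2}<1.16
\qquad\text{and}\qquad
\sum_{d=1}^{9}\frac{\min\{d,10-d\}}{(1.3d+0.3)^2}<1.16,
\]
respectively.
\end{proof}

\section{The auxiliary flow and the cells}
In this section $w$ is any weight, and $f\ge0$ is a nonzero step function with compact support. We denote its set of jump points by $\mathcal P$, and we set
\[
W(t)=\int_0^tw,\qquad F(t)=\int_{-\infty}^tf\,d\mu .
\]

\subsection{Properties of the flow}
A \emph{plateau} of a step function is a maximal interval on which it is constant. We disregard endpoints when comparing plateaus with other intervals. A bounded plateau is a \emph{top} if it is higher than both of its neighbors, and a \emph{floor} if it is lower than both. Tops and floors are called \emph{extremal}. The extremal plateaus of $f$, listed from left to right, are $J_1,\dots,J_{2m-1}$, and the tops are those with odd index. If $f$ has at most $n$ peaks, then $m\le n$.

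We define $f_\tau$ for $\tau\ge0$, starting from $f_0=f$. The value on each top $J$ decreases with speed $1/\mu(J)$, the value on each floor $J$ increases with speed $1/\mu(J)$, and all other values stay fixed. When adjacent plateaus reach the same value they merge, and we restart with the new step function. All the functions $f_\tau$ are nonnegative, and after finitely many mergers we reach $f_\tau=0$.

The higher side of a jump is never a floor, and the lower side is never a top. Therefore jumps only shrink or disappear: if $\sigma\le\tau$, every jump of $f_\tau$ is a jump of $f_\sigma$ in the same direction. A top corresponds to an upward jump followed by a downward one. Thus the number of tops does not increase with $\tau$, and neither does the number of tops between two surviving jumps.

Let $S(\tau)=\sum_J1/\mu(J)$, where $J$ runs over the extremal plateaus of $f_\tau$. Then
\begin{equation}\label{dissipation}
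\Var(f)-\Var(f_\tau)=2\int_0^\tau S(\sigma)\,d\sigma,\qquad\text{and so}\qquad\Var(f)=2\int_0^\infty S(\sigma)\,d\sigma .
\end{equation}
With the sums taken over the tops and floors of $f_\tau$, put
\[
\Theta_\tau(t)=\sum_{J\text{ top}}\frac{\mu(J\cap(-\infty,t])}{\mu(J)}-\sum_{J\text{ floor}}\frac{\mu(J\cap(-\infty,t])}{\mu(J)} .
\]
Since tops and floors alternate, $0\le\Theta_\tau\le1$. Also, $\Theta_\tau=0$ at the upward jumps of $f_\tau$ and $\Theta_\tau=1$ at the downward ones. The function $F_\tau(t)=\int_{-\infty}^tf_\tau\,d\mu$ is given by
\begin{equation}\label{primitive}
F_\tau(t)=F(t)-\int_0^\tau\Theta_\sigma(t)\,d\sigma .
\end{equation}
We obtain the following taut string property.

\begin{lemma}\label{tube}
We have $F-\tau\le F_\tau\le F$. If $t$ is an upward jump of $f_\sigma$ for all $\sigma<\tau$, then $F_\tau(t)=F(t)$. If $t$ is a downward jump of $f_\sigma$ for all $\sigma<\tau$, then $F_\tau(t)=F(t)-\tau$.
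\end{lemma}

\subsection{Properties of the cells}
For a level $\lambda>0$ we write
\[
G=F-\lambda W,\qquad G_\tau=F_\tau-\lambda W .
\]
We call $\lambda$ \emph{regular} if $G$ is injective on $\mathcal P$. All but finitely many levels are regular, and a regular level is not a value of $f$. We have
\[
\{M_wf>\lambda\}=\left\{\tfrac{a+b}2:\ a<b,\ G(b)>G(a)\right\}.
\]
The pairs $(a,b)$ that appear here form a bounded open set, so $\{M_wf>\lambda\}$ is bounded and open.

A \emph{cell} is a pair $z=(\lambda,U)$, where $\lambda$ is regular and $U$ is a component of $\{M_wf>\lambda\}$. Its \emph{excess} is
\[
\delta_z:=\sup\left\{G(b)-G(a):\ a<b,\ \tfrac{a+b}2\in U\right\}>0 .
\]
The supremum is attained. Indeed, a limit of maximizing pairs has its midpoint in $\overline U\cap\{M_wf>\lambda\}=U$. Since $U$ is open, at a maximizing pair $G$ has a local minimum at $a$ and a local maximum at $b$. Hence $a,b\in\mathcal P$ and
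\begin{equation}\label{crossing}
f(a-)<\lambda<f(a+),\qquad f(b-)>\lambda>f(b+).
\end{equation}
We let $I_z=[a,b]$, where $(a,b)$ is the lexicographically first maximizing pair. We write $\mathcal Z_\delta$ for the set of all cells, of any level, whose excess is $\delta$.

\begin{proposition}\label{layer}
For each $\delta>0$, the intervals $U$ of the cells in $\mathcal Z_\delta$ are pairwise disjoint. Moreover,
\[
\Var(M_wf)\le2\int_0^\infty\sum_{z\in\mathcal Z_\delta}\frac1{\mu(I_z)}\,d\delta .
\]
\end{proposition}
\begin{proof}
Let $z=(\lambda,U)$ and $z'=(\lambda',U')$ be different cells with $U\cap U'\ne\emptyset$. We may assume $\lambda<\lambda'$. Then $U'\subset U$, so $\delta_z\ge\delta_{z'}+(\lambda'-\lambda)\mu(I_{z'})>\delta_{z'}$. This proves the first claim.

Let $N(\lambda)$ be the number of components of $\{M_wf>\lambda\}$. Writing $M_wf=\int_0^\infty\chi_{\{M_wf>\lambda\}}\,d\lambda$, we get $\Var(M_wf)\le2\int_0^\infty N(\lambda)\,d\lambda$. For an interval $I=[a,b]$ with endpoints in $\mathcal P$, let $\Lambda_I$ be the set of levels of the cells $z$ with $I_z=I$. Membership in $\Lambda_I$ is decided by finitely many conditions, each of which is either an affine inequality in $\lambda$ or the inclusion of a fixed segment in $\{M_wf>\lambda\}$. So $\Lambda_I$ is a finite union of intervals, and $\int_0^\infty N=\sum_I|\Lambda_I|$. On $\Lambda_I$ the excess equals $F(b)-F(a)-\lambda\mu(I)$. Changing variables from $\lambda$ to $\delta$ finishes the proof.
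\end{proof}

Let $z=(\lambda,U)$ be a cell with $I_z=[a,b]$. Its \emph{lifetime} $T_z\in(0,\infty)$ is the first time at which one of the four values $f_\tau(a\pm)$, $f_\tau(b\pm)$ equals $\lambda$. For $\tau<T_z$ the inequalities \eqref{crossing} hold for $f_\tau$, so $I_z$ contains at least one top of $f_\tau$. If the first and the last of these tops are $J_{2i-1}$ and $J_{2j-1}$, we call $(i,j)$ the \emph{label} of $z$ at time $\tau$. We call $j-i+1$ its \emph{rank} at time $\tau$. The rank does not increase with $\tau$, and
\begin{equation}\label{length}
\mu(I_z)\ge\mu(J_{2i-1})+\mu(J_{2i})+\dots+\mu(J_{2j-1}).
\end{equation}

\begin{lemma}\label{injective}
Fix $\delta,\tau>0$. Different cells $z\in\mathcal Z_\delta$ with $T_z>\tau$ have different labels at time $\tau$.
\end{lemma}
\begin{proof}
Suppose that two such cells have the same label. Let their levels be $\lambda\le\lambda'$ and their intervals be $[a,b]$ and $[a',b']$. We take $G_\tau$ at level $\lambda$. All jumps of $f_\tau$ from $a$ or $a'$ up to the left endpoint of $J_{2i-1}$ are upward. Since $f_\tau(a-)<\lambda<f_\tau(a+)$, we get $G_\tau(a)\le G_\tau(a')$, with equality only if $a=a'$. Likewise $G_\tau(b)\ge G_\tau(b')$, with equality only if $b=b'$. By Lemma \ref{tube},
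\[
\delta-\tau=G_\tau(b)-G_\tau(a)\ge G_\tau(b')-G_\tau(a')=\delta-\tau+(\lambda'-\lambda)\mu([a',b']).
\]
Hence $\lambda=\lambda'$, $a=a'$ and $b=b'$, so the two cells coincide.
\end{proof}

The next result is the link between the maximal function and the flow.

\begin{proposition}\label{survival}
Every cell satisfies $T_z\ge\delta_z$.
\end{proposition}
\begin{proof}
Write $z=(\lambda,U)$, $I_z=[a,b]$ and $T=T_z$. Choose $\sigma<T$ such that no merger occurs in $[\sigma,T)$. Some plateau $J$ of $f_\sigma$ with $a$ or $b$ as an endpoint has the value $\lambda$ at time $T$. It has moved, so it is extremal. By reflection we may assume that $a$ is an endpoint of $J$. There are two cases.
\begin{itemize}
\item $J$ is a top with left endpoint $a$. Let $a'$ be the right endpoint of the next floor of $f_\sigma$, or $a'=\infty$ if there is none. Then $f_T\le\lambda$ on $(a,a')$.
\item $J$ is a floor with right endpoint $a$. Let $a'$ be the left endpoint of the preceding top of $f_\sigma$. Then $f_T\ge\lambda$ on $(a',a)$.
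\end{itemize}
Let $H$ be the closed interval between $a$ and $a'$. In both cases $G_T\le G_T(a)=G(a)$ on $H$. By Lemma \ref{tube}, $G\le G(a)+T$ on $H$.

Suppose that $T<\delta_z$. Then $G<G(b)$ on $H$. So $H$ lies to the left of $b$, and $a'$ is finite. The points $(t+b)/2$ with $t\in H$ form a connected subset of $\{M_wf>\lambda\}$ that meets $U$, and hence they all belong to $U$. The point $a'$ is an upward jump until time $T$, so $G(a')=G_T(a')\le G(a)$. This inequality is strict because $\lambda$ is regular. Thus $G(b)-G(a')>\delta_z$, which contradicts the definition of $\delta_z$.
\end{proof}

For Theorem \ref{main} we also need to know that a cell with a short lifetime is wide.

\begin{lemma}\label{window}
Let $z=(\lambda,U)\in\mathcal Z_\delta$. There are an endpoint $e$ of $I_z$, a direction (left or right), an extremal plateau $J_z$ of $f_{\delta/2}$ and an interval $V_z$ with the following properties.
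\begin{enumerate}
\item[(i)] $J_z$ is the first extremal plateau of $f_{\delta/2}$ met from $e$ in that direction. The interval $V_z$ starts at $e$, runs in that direction, and does not go beyond $J_z$.
\item[(ii)] $U$ contains an open interval of length $|V_z|/2$ that has the midpoint of $I_z$ as an endpoint.
\item[(iii)] $\mu(J_z)\le(2T_z/\delta)\,\mu(V_z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep the notation and the normalization of the previous proof, with $\sigma>\delta/2$. We take $e=a$ and the direction that points from $a$ into $J$. Since $G_T=G(a)$ on $J$, formula \eqref{primitive} gives
\begin{equation}\label{ramp}
G(t)-G(a)=\int_0^T\Theta_\tau(t)\,d\tau\qquad(t\in\overline J).
\end{equation}
The other endpoint of $J$ is a downward jump until time $T$. There the right-hand side of \eqref{ramp} equals $T\ge\delta$. Let $t$ be the point of $\overline J$ closest to $a$ with $G(t)-G(a)=\delta$. For $t'$ strictly between $a$ and $t$ we have $t'<b$ and $G(t')<G(b)$, so $(t'+b)/2\in U$.

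Let $q$ be the first downward jump of $f_{\delta/2}$ met from $a$ in the chosen direction. It exists because the other endpoint of $J$ is such a jump. Let $J_z$ be the plateau of $f_{\delta/2}$ adjacent to $q$ on the side of $a$. Let $V_z$ be the interval from $a$ to the nearer of $t$ and $q$. Then (i) and (ii) hold. If $V_z$ reaches $q$, it contains $J_z$, and (iii) holds too.

Otherwise $V_z$ ends at $t$. Let $\delta/2\le\tau<T$. Then $a$ is an upward jump of $f_\tau$, and $f_\tau$ has no downward jump strictly between $a$ and $q$. Every extremal plateau has one endpoint at a downward jump. So an extremal plateau of $f_\tau$ that overlaps $V_z$ must extend at least to $q$. There is at most one such plateau, and it contains $J_z$ because plateaus only merge. As $\Theta_\tau(a)=0$, it follows that $\Theta_\tau(t)\le\mu(V_z)/\mu(J_z)$. For $\tau<\delta/2$ we use $\Theta_\tau\le1$. Now \eqref{ramp} gives
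\[
\delta\le\frac\delta2+T\,\frac{\mu(V_z)}{\mu(J_z)},
\]
which is (iii).
\end{proof}

Let $(i,j)$ be the label of $z$ at time $\delta/2$. If the direction is right, then $J_z$ is $J_{2i-1}$ or $J_{2j}$. If it is left, then $J_z$ is $J_{2i-2}$ or $J_{2j-1}$. So $J_z$ and the direction together determine one of the two entries of the label. Also, by (i), cells of $\mathcal Z_\delta$ with the same direction and different plateaus $J_z$ have non-overlapping intervals $V_z$.

\section{Proof of Theorem \ref{main}}
\begin{proof}
By Lemma \ref{approx} we may take $f$ as in the previous section. Implicit constants depend only on $A$ and $\gamma$. Let $\varepsilon=\gamma/4$.

By Proposition \ref{survival}, every $z\in\mathcal Z_\delta$ has a label at time $\delta/2$. For $K\in\{1,2,4,\dots\}$, consider the cells of $\mathcal Z_\delta$ whose rank at that time lies in $[K,2K)$. Let $\mathcal X_{\delta,K}$ consist of those with $T_z>K^\varepsilon\delta$, and let $\mathcal Y_{\delta,K}$ consist of the others. We claim that
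\begin{align}
\sum_{z\in\mathcal X_{\delta,K}}\frac1{\mu(I_z)}&\lesssim\log(2K)\,S(K^\varepsilon\delta),\label{long}\\
\sum_{z\in\mathcal Y_{\delta,K}}\frac1{\mu(I_z)}&\lesssim K^{-\varepsilon/2}S(\delta/2).\label{short}
\end{align}
Given these estimates, Proposition \ref{layer} and \eqref{dissipation} yield
\[
\Var(M_wf)\lesssim\sum_{K}\left(K^{-\varepsilon}\log(2K)+K^{-\varepsilon/2}\right)\Var(f)\lesssim\Var(f).
\]

At time $K^\varepsilon\delta$, the cells of $\mathcal X_{\delta,K}$ have rank less than $2K$, and they have different labels by Lemma \ref{injective}. Thus \eqref{long} follows from \eqref{length} and \eqref{hilb}.

We turn to \eqref{short}. From now on, labels and plateaus are those of time $\delta/2$. For an integer $\beta\ge0$, let $\mathcal Y^\beta$ be the set of cells of $\mathcal Y_{\delta,K}$ whose label satisfies $\beta K<i\le(\beta+1)K$. For these cells $(\beta+1)K\le j\le(\beta+3)K$. Let
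\[
S_\beta=\sum_{2\beta K\le k\le2(\beta+3)K}\frac1{\mu(J_k)},
\]
where only existing plateaus are counted. This sum has at most $7K$ terms. For every $z\in\mathcal Y^\beta$ it includes $J_z$ and all the extremal plateaus contained in $I_z$. Since $\sum_\beta S_\beta\le4S(\delta/2)$, it is enough to prove that
\begin{equation}\label{block}
\sum_{z\in\mathcal Y^\beta}\frac1{\mu(I_z)}\lesssim K^{-\varepsilon/2}S_\beta .
\end{equation}

Assume that $\mathcal Y^\beta$ is not empty. All its intervals $I_z$ contain the top $J_{2(\beta+1)K-1}$. Fix a point $\xi$ in this top, and for $s\in\mathbb Z$ let $Q_s=[\xi-2^{s+1},\xi+2^{s+1}]$. Let $N_s$ be the number of $z\in\mathcal Y^\beta$ with $2^{s-1}<|I_z|\le2^s$. For such a cell we have $I_z\subset Q_{s-1}$, and Lemma \ref{doubling} gives $\mu(Q_s)\lesssim\mu(I_z)$. Let $s_0$ be the least $s$ with $N_s>0$. Then $Q_{s_0}$ contains at least $K$ of the plateaus counted in $S_\beta$, so the Cauchy-Schwarz inequality gives
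\begin{equation}\label{K2}
K^2\le S_\beta\,\mu(Q_{s_0}).
\end{equation}

Fix $s\ge s_0$. We split the cells counted by $N_s$ according to the length of $V_z$.

If $|V_z|\ge2^sK^{-3/2}$, then Lemma \ref{window}(ii) gives $|U\cap Q_s|\ge2^{s-1}K^{-3/2}$. The intervals $U$ are disjoint by Proposition \ref{layer}, so there are at most $8K^{3/2}$ such cells.

If $|V_z|<2^sK^{-3/2}$, then $V_z\subset Q_s$. Consider the cells of this kind that have a given direction, and let $\mathcal J$ be the set of their plateaus $J_z$. A plateau in $\mathcal J$ fixes one entry of the label, and the rank takes at most $K$ values. By Lemma \ref{injective} there are therefore at most $K\,\#\mathcal J$ of these cells. Choose one cell for each plateau in $\mathcal J$, and let $E$ be the union of the corresponding intervals $V_z$. They do not overlap, and
\[
|E|\le7K\cdot2^sK^{-3/2}\le2K^{-1/2}|Q_s| .
\]
Using Lemma \ref{window}(iii), the bound $T_z\le K^\varepsilon\delta$ and \eqref{ainfty}, we find
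\[
\sum_{J\in\mathcal J}\mu(J)\le2K^\varepsilon\mu(E)\lesssim K^{\varepsilon-\gamma/2}\mu(Q_s)=K^{-\varepsilon}\mu(Q_s).
\]
By the Cauchy-Schwarz inequality, $(\#\mathcal J)^2\lesssim K^{-\varepsilon}S_\beta\,\mu(Q_s)$.

Adding the two cases and then using \eqref{K2}, we obtain
\[
N_s\lesssim K^{3/2}+K^{1-\varepsilon/2}\big(S_\beta\,\mu(Q_s)\big)^{1/2}
\lesssim K^{-\varepsilon/2}S_\beta\big(\mu(Q_{s_0})\,\mu(Q_s)\big)^{1/2}.
\]
Finally, \eqref{ainfty} gives $\mu(Q_{s_0})\le A2^{-\gamma(s-s_0)}\mu(Q_s)$. Hence
\[
\sum_{z\in\mathcal Y^\beta}\frac1{\mu(I_z)}\lesssim\sum_{s\ge s_0}\frac{N_s}{\mu(Q_s)}\lesssim K^{-\varepsilon/2}S_\beta\sum_{s\ge s_0}2^{-\gamma(s-s_0)/2}\lesssim K^{-\varepsilon/2}S_\beta .
\]
This is \eqref{block}, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{sharp} and Corollary \ref{fails}}
The bounds for $C_n$ were proved in Lemma \ref{hilbert}. It remains to prove the inequality and its sharpness.

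\begin{proof}[Proof of the inequality]
Assume first that $f\ge0$ is a compactly supported step function with at most $n$ peaks. Let $\delta>0$ be a time at which no merger occurs, and let $m\le n$ be the number of tops of $f_\delta$. Choose $\tau<\delta$ such that $f_\tau$ has the same plateaus as $f_\delta$. By Proposition \ref{survival} and Lemma \ref{injective}, all the cells of $\mathcal Z_\delta$ have labels at time $\tau$, and these labels are different. If $m=0$ there are no such cells. Otherwise \eqref{length} and \eqref{defCn}, with $\ell_k=\mu(J_k)$, give
\[
\sum_{z\in\mathcal Z_\delta}\frac1{\mu(I_z)}\le C_m\,S(\delta).
\]
Let $\tau_*$ be the first time at which $f_\tau$ has at most two tops. We use $C_m\le C_n$ before $\tau_*$ and $C_m=1$ afterwards. Proposition \ref{layer} and \eqref{dissipation} then give
\begin{equation}\label{refined}
\Var(M_wf)\le\Var(f)+(C_n-1)\big(\Var(f)-\Var(f_{\tau_*})\big).
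\end{equation}

Now let $g\ge0$ be any nonconstant step function with at most $n$ peaks. Suppose that its jumps lie in $(-R_0,R_0)$, and let $c_\pm$ be its values at $\pm\infty$. For $R>R_0$, the function $f=g\chi_{[-R,R)}$ has at most $n$ peaks, and $\Var(f)=\Var(g)+c_-+c_+$.

For $\tau<\tau_*$, the second top of $f_\tau$ lies in $[-R_0,R_0]$, so $S(\tau)\ge1/\mu([-R_0,R_0])$. By \eqref{dissipation}, $\tau_*$ is bounded independently of $R$. The value of $f_\tau$ on $(R_0,R)$ changes with speed at most $1/\mu((R_0,R))$, which tends to $0$ as $R\to\infty$. The same is true on $(-R,-R_0)$. Since $f_\tau$ vanishes outside $[-R,R]$, we get $\Var(f_{\tau_*})\ge c_-+c_+-o(1)$. Thus \eqref{refined} becomes
\[
\Var(M_wf)\le C_n\Var(g)+c_-+c_++o(1).
\]
On the other hand, $M_wf\ge c_+$ on $(R_0,R)$, $M_wf\ge c_-$ on $(-R,-R_0)$, and $M_wf$ tends to $0$ at $\pm\infty$. So, for fixed points $x_0<\dots<x_N$ and large $R$,
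\[
\sum_{l=1}^N|M_wf(x_l)-M_wf(x_{l-1})|\le\Var(M_wf)-c_--c_+\le C_n\Var(g)+o(1).
\]
As $R\to\infty$, $M_wf$ increases to $M_wg$. Hence $\Var(M_wg)\le C_n\Var(g)$, and Lemma \ref{approx} finishes the proof.
\end{proof}

\begin{proof}[Proof of sharpness]
Fix $\ell_1,\dots,\ell_{2n-1}>0$ and $\varepsilon>0$, and put $\ell_0=\ell_{2n}=1/\varepsilon$. Let $\phi$ be the continuous function that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $[-1,1]$, and is affine on the two remaining intervals. Set $p_0=0$ and $p_j=3^j$ for $1\le j\le n$. Define
\[
\Phi=\sum_{j=0}^n\phi_j,\qquad\phi_0(t)=\phi(\max\{t,0\}),\qquad\phi_j(t)=\phi\big(2^j(t-p_j)\big)\quad(j\ge1).
\]
The supports of the $\phi_j$ are disjoint, so $0\le\Phi\le1$. Let $E_0,\dots,E_{2n}$ be the intervals on which $\Phi'\neq0$, listed from left to right. The function $\Phi$ rises from $0$ to $1$ on those with odd index, and falls from $1$ to $0$ on the others.

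Let $w$ be constant on each $E_k$, with $\mu(E_k)=\ell_k$, and let $w=\varepsilon$ elsewhere. Put $c=\max_k1/\ell_k$ and
\[
g=c+\Phi'/w .
\]
Then $g=c+(-1)^{k+1}/\ell_k$ on $E_k$, and $g=c$ elsewhere. In particular $g\ge0$, and
\begin{equation}\label{primPhi}
\int_a^b(g-c)\,d\mu=\Phi(b)-\Phi(a).
\end{equation}

For $0\le i\le j\le n$ with $j\ge1$, let $y_{ij}=(p_i+p_j)/2$. We claim that
\begin{equation}\label{polar}
\Phi(t)\le\Phi(2y_{ij}-t)\qquad\text{for all }t>y_{ij}.
\end{equation}
The supports of $\phi_0,\dots,\phi_{j-1}$ lie to the left of $y_{ij}$. Reflection about $y_{ij}$ maps the supports of $\phi_{j+1},\dots,\phi_n$ into $(-\infty,0)$, where $\Phi=1$. If $i<j$, it maps the support of $\phi_j$ into $[p_i-2^{-j},p_i+2^{-j}]$, where $\phi_i=1$. If $i=j$, it leaves $\phi_j$ invariant. This proves \eqref{polar}. By \eqref{primPhi}, we conclude that $M_wg(y_{ij})\le c$.

For $1\le i\le j\le n$, let $H_{ij}$ be the convex hull of $E_{2i-1}\cup E_{2j-1}$, and let $x_{ij}$ be its midpoint. We have $\mu(H_{ij})\le L_{ij}+3^n\varepsilon$, and $\Phi$ increases by $1$ across $H_{ij}$. So the average of $g$ over $H_{ij}$ is at least $c+(L_{ij}+3^n\varepsilon)^{-1}$. Moreover,
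\[
y_{0j}<x_{1j}<y_{1j}<\dots<x_{jj}<y_{jj},
\]
and $y_{jj}<y_{0,j+1}$ when $j<n$.

Finally, let $f=g$ on $H_{1n}$ and $f=c-\varepsilon$ elsewhere. Then $0\le f\le g$, the function $f$ has $n$ peaks, and $\Var(f)=2\sum_{k=1}^{2n-1}1/\ell_k+2\varepsilon$. For both $h=f$ and $h=g$ we have shown that $M_wh(y_{ij})\le c$ and $M_wh(x_{ij})\ge c+(L_{ij}+3^n\varepsilon)^{-1}$. Therefore
\begin{equation}\label{lower}
\Var(M_wh)\ge2\sum_{1\le i\le j\le n}\frac1{L_{ij}+3^n\varepsilon}.
\end{equation}
We take $h=f$, let $\varepsilon\to0$, and then take the supremum over the $\ell_k$. This shows that $C_n$ cannot be improved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fails}]
In the construction above, $\Var(g)=2\sum_{k=1}^{2n-1}1/\ell_k+4\varepsilon$. So for each $n$ we can choose the parameters in such a way that \eqref{lower} gives $\Var(M_wg)\ge\frac12C_n\Var(g)$. The function $g-c$ is supported in $[0,3^n+1]$. Hence \eqref{primPhi}, and with it \eqref{lower} for $h=g$, remains true if $w$ is changed outside that interval. We place translates of these pieces of weight, one for each $n$, on intervals of $(0,\infty)$ at distance at least $1$ from each other, and we set $w=1$ elsewhere. For this weight no finite constant works, because $C_n\ge\frac14\log n$.
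\end{proof}

\end{document}
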